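# Complex interpolation of Hardy-type subspaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton characterized the couples $(X_0,X_1)$ of super-reflexive Köthe function spaces whose Hardy subspaces satisfy $[H_{X_0},H_{X_1}]_\theta=H_{X_\theta}$. We give a short proof of his theorem in its original abstract setting. The main steps are one application of Cauchy's estimate and one of the Hahn–Banach theorem. Order continuity suffices in place of super-reflexivity.

## 1. Introduction

Let $X_0,X_1$ be Köthe function spaces on the circle, and put $X_\theta=X_0^{1-\theta}X_1^\theta$. Write $H_X$ for the intersection of a space $X$ with the Smirnov class. We are concerned with the question of when
$$[H_{X_0},H_{X_1}]_\theta=H_{X_\theta}.\tag{1.1}$$

For $L_p$-spaces (1.1) is a theorem of Jones [6]. Weighted $L_p$-spaces were treated by Cwikel, McCarthy and Wolff [3] and by Kislyakov and Xu [12]. The general answer is due to Kalton ([8], Theorem 5.12). Call a space *BMO-regular* if each function in its unit ball has a majorant of controlled norm whose logarithm has controlled BMO-norm. For super-reflexive spaces, under a non-degeneracy condition, (1.1) holds exactly when $Z=(X_0^*)^{1/2}X_1^{1/2}$ is BMO-regular. Equivalently, the Riesz projection is bounded on $L_2^{1-t}Z^t$ for some $t>0$. Kalton proved this for a class of abstract algebras which also covers the vector-valued case.

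His proof uses a perturbation theorem for direct sums along an interpolation scale, the characterization of indicator functionals from [7], Rubio de Francia's factorization theorem, a division theorem for BMO-regularity, and Wolff's theorem. Kislyakov [9] later defined BMO-regularity for couples, a condition from which (1.1) follows easily. The duality and division properties which relate it to the condition on $Z$ were studied for general lattices by Kislyakov [10], [11] and Rutsky [18], [19], with the help of fixed point theorems. For the necessity of the condition, the later papers known to us refer back to [8]; see the history in [20]. Rutsky [21] has announced another approach, free of convexity assumptions, which relies on analytic decompositions obtained from a fixed point theorem. We have not seen that argument.

In this paper we prove Kalton's theorem in full (Theorem 5.3) without any of these tools. We assume only the classical facts about Calderón products listed in Section 2.

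The method is to compare every condition with the finiteness of one pseudometric. Lozanovskii's theorem factors a probability density $\rho$ as $x_0x_0^*$ and as $x_1x_1^*$, relative to $X_0$ and $X_1$. We let $d(X_0,X_1)$ be the supremum over $\rho$ of the distance in $L_1(\rho)$ from $\log(x_1/x_0)$ to $H_1$. In Section 3 we separate two convex sets to show that $d$ is finite exactly for BMO-regular couples. In Section 4 we use Cauchy's estimate to show that (1.1) makes $d$ finite. Section 5 treats the Riesz projection. Duality and division need no separate theory, because $\log x_j$ behaves affinely under duals and Calderón products.

Several ideas are borrowed. Linearizing Calderón products through the Lozanovskii factorization is Kalton's idea [7], building on Gillespie [4]. The condition $d<\infty$ is a variant of the criterion in Theorem 5.14 of [8], which is stated there for the circle, without proof, as a consequence of [7]. Differentiating an analytic family is the method of Rochberg and Weiss [16], and Kalton remarks in [8] that differential methods should improve his results. Weakly compact sets of logarithms of majorants occur in the fixed point arguments; see Section 3 of [20]. What we believe to be new is the direct route from (1.1) to the majorants, through Proposition 4.1 and Theorem 3.1.

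## 2. Köthe function spaces

Let $(S,\mu)$ be a probability space. All integrals are taken with respect to $\mu$. A *Köthe function space* is a Banach space $X$ of complex measurable functions which contains a strictly positive function, and whose unit ball $B_X$ is solid and closed under convergence in measure (the Fatou property). Its Köthe dual is denoted by $X^*$, and $X^{**}=X$. We call $X$ *order continuous* if dominated a.e. convergence in $X$ implies norm convergence. Every reflexive space has this property; see [14].

For $0<t<1$ the Calderón product $X^{1-t}Y^t$ has the norm
$$\|f\|=\inf\{c>0:\ |f|\le c\,x^{1-t}y^t,\ \ 0\le x\in B_X,\ \ 0\le y\in B_Y\}.$$
We use the following classical results.

**(A)** (Lozanovskii [15]; see also [4].) The product $X^{1-t}Y^t$ is a Köthe function space, with Köthe dual $(X^*)^{1-t}(Y^*)^t$. Each $\rho\ge0$ with $\int\rho=1$ has a factorization $\rho=xx^*$ with $0\le x\in B_X$ and $0\le x^*\in B_{X^*}$. In particular $(X^*)^{1/2}X^{1/2}=L_2$.

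**(B)** (Calderón [1].) If $X$ or $Y$ is order continuous, then so is $X^{1-t}Y^t$, and it coincides with the complex interpolation space $[X,Y]_t$.

Let $L_{\log}$ be the algebra of functions for which the F-norm $\int\log(1+|f|)$ is finite. As in [8], $\mathcal X$ is the class of Köthe function spaces with $X,X^*\subset L_{\log}$. These inclusions are continuous by the closed graph theorem. The class contains $L_p$ for $1\le p\le\infty$, and is closed under duals and Calderón products.

By a *density* we mean a function $\rho>0$ with $\int\rho=1$ and $\log\rho\in L_\infty$. The factorization of a density is unique. Indeed, if $\rho=xx^*=yy^*$, then
$$\int\Big(\frac xy+\frac yx\Big)\rho=\int(xy^*+yx^*)\le2,$$
which forces $x=y$. We may therefore define
$$\ell_X(\rho)=\log x .$$

**Lemma 2.1.** *Let $X,Y\in\mathcal X$ and let $\rho$ be a density. Then $\ell_X=\ell_X(\rho)$ belongs to $L_1$, and*
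$$\ell_{L_p}=\tfrac1p\log\rho,\qquad \ell_{X^*}=\log\rho-\ell_X,\qquad \ell_{X^{1-t}Y^t}=(1-t)\ell_X+t\ell_Y.\tag{2.1}$$
*If $v\ge\ell_X$ and $e^v\in X$, then*
$$\int|v-\ell_X|\,\rho\le\int e^{v-\ell_X}\rho\le\|e^v\|_X.\tag{2.2}$$

*Proof.* The functions $\log x$ and $\log x^*$ have integrable positive parts and a bounded sum, so both are integrable. The identities (2.1) follow from uniqueness. For the last one, write $\rho=(x^{1-t}y^t)\big((x^*)^{1-t}(y^*)^t\big)$, where $\rho=yy^*$ is the factorization for $Y$. Finally, (2.2) holds because $e^{v-\ell_X}\rho=e^vx^*$. ∎

## 3. BMO-regular couples

Fix a closed subalgebra $H$ of $L_{\log}$ containing the constants. For $X\in\mathcal X$, the space $H_X=H\cap X$ is closed in $X$. We write $H_p$ for $H_{L_p}$. Following [8], for real $w\in L_1$ we set
$$\|w\|_{BMO}=\inf_{h\in H_1}\|w-h\|_\infty .$$
For the Smirnov class this is equivalent to the usual seminorm.

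A space $X\in\mathcal X$ is *BMO-regular* if there are constants $C,M$ such that every $f\in B_X$ has a majorant $g\ge|f|$ with $\|g\|_X\le M$ and $\|\log g\|_{BMO}\le C$. A couple $(X_0,X_1)$ in $\mathcal X$ is *BMO-regular* (cf. [9]) if there are $C,M$ such that any $f_j\in B_{X_j}$, $j=0,1$, have majorants $g_j\ge|f_j|$ with
$$\|g_j\|_{X_j}\le M,\qquad \|\log(g_1/g_0)\|_{BMO}\le C.$$
In both definitions $M\ge1$, and the majorants are required to have integrable logarithms.

For a density $\rho$, define a seminorm on $L_1$ by
$$[w]_\rho=\inf_{h\in H_1}\int|w-h|\,\rho .$$
For real $w$ it is at most $\|w\|_{BMO}$. For $X,Y\in\mathcal X$ put
$$d(X,Y)=\sup_\rho\,[\ell_Y(\rho)-\ell_X(\rho)]_\rho\in[0,\infty].$$
Clearly $d$ is symmetric and satisfies the triangle inequality.

**Theorem 3.1.** *A couple $(X_0,X_1)$ in $\mathcal X$ is BMO-regular if and only if $d(X_0,X_1)<\infty$.*

*Proof.* Suppose the couple is BMO-regular. Given $\rho$, choose majorants $g_j$ of the functions $\exp\ell_{X_j}(\rho)$. By (2.2), $\log g_j$ is within $M$ of $\ell_{X_j}(\rho)$ in $L_1(\rho)$. Hence $d(X_0,X_1)\le C+2M$.

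Conversely, suppose $d=d(X_0,X_1)<\infty$, and let $f_j\in B_{X_j}$. Put $u_j=\ell_{X_j}(1)$ and $a_j=|f_j|+e^{u_j}$. Consider the nonempty convex sets of real functions
$$U_j=\{v:\ e^v\ge a_j,\ \|e^v\|_{X_j}\le3\}.$$
For $v\in U_j$ we have $v-u_j\ge0$ and, by (2.2), $\int e^{v-u_j}\le3$. Thus $U_j-u_j$ is bounded in $L_2$. It is closed by the Fatou property, so it is weakly compact in $L_2$. So is $B_{L_\infty}$. Consequently
$$A=U_1-U_0+C\,B_{L_\infty},\qquad C=2d+12,$$
is a weakly compact convex subset of $L_1$. It suffices to show that $A$ meets $H_1$. For then there are $v_j\in U_j$ with $\|v_1-v_0\|_{BMO}\le C$, and $g_j=e^{v_j}$ are the required majorants.

If $A$ misses the closed subspace $H_1$, the Hahn–Banach theorem gives $k\in L_\infty$ such that $\int kh=0$ for all $h\in H_1$ and $\operatorname{Re}\int ka>0$ for all $a\in A$. Normalizing so that $\|k\|_1=1$, we get
$$\operatorname{Re}\int k(v_1-v_0)>C\qquad\text{for all }v_0\in U_0,\ v_1\in U_1.\tag{3.1}$$
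Now take the density $\rho=\frac12(1+|k|)$ and the functions
$$v_j=\log\big(a_j+\exp\ell_{X_j}(\rho)\big)\in U_j.$$
By (2.2), $v_j$ is within $3$ of $\ell_{X_j}(\rho)$ in $L_1(\rho)$. Since $k$ annihilates $H_1$ and $|k|\le2\rho$,
$$\Big|\int k(v_1-v_0)\Big|\le2\,[v_1-v_0]_\rho\le2(d+6)=C.$$
This contradicts (3.1). ∎

**Corollary 3.2.** *A space $X\in\mathcal X$ is BMO-regular if and only if $d(L_\infty,X)<\infty$.*

*Proof.* If $X$ is BMO-regular, then so is the couple $(L_\infty,X)$, with $g_0=1$. If the couple is BMO-regular, take $f_0=1$. Then $1\le g_0\le M$, so $\|\log g_1\|_{BMO}\le C+\log M$, and $X$ is BMO-regular. Now apply Theorem 3.1. ∎

## 4. Interpolation of Hardy spaces

From here on $H$ is of *Dirichlet type* in the sense of [8]: for each real $u\in L_1$, some invertible element of $H$ has modulus $e^u$. Note also that
$$h\in H_1\ \Longrightarrow\ e^h\in H,\tag{4.1}$$
since the partial sums of the exponential series are dominated by $e^{|h|}\in L_{\log}$.

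Let $X_0,X_1\in\mathcal X$ and $0<\theta<1$. We say that $H$ is *interpolation stable at $\theta$* for $(X_0,X_1)$ if (1.1) holds with equivalent norms.

To fix notation, let $\Sigma=H_{X_0}+H_{X_1}\subset H$. Calderón's space $\mathcal F$ consists of the bounded continuous functions $F$ from the strip $0\le\operatorname{Re}z\le1$ to $\Sigma$ which are analytic in the interior, and for which $\tau\mapsto F(j+i\tau)$ is continuous into $H_{X_j}$ and vanishes at infinity. Its norm is $\max_j\sup_\tau\|F(j+i\tau)\|_{X_j}$. The left side of (1.1) is the space of values $F(\theta)$, with the quotient norm.

**Proposition 4.1.** *If $X_0,X_1\in\mathcal X$ and $H$ is interpolation stable at $\theta$ for $(X_0,X_1)$, then $d(X_0,X_1)<\infty$.*

*Proof.* Let $\rho=x_0x_0^*=x_1x_1^*$ be the two factorizations of a density, and put $w=\log(x_1/x_0)\in L_1$. Choose an invertible $f\in H$ with $|f|=x_0^{1-\theta}x_1^\theta$. Since $\|f\|_{X_\theta}\le1$, there is $F\in\mathcal F$ with $F(\theta)=f$ and $\|F\|_{\mathcal F}\le K$, where $K$ does not depend on $\rho$. We show that
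$$h=F'(\theta)/f\in H$$
is close to $w$ in $L_1(\rho)$.

Let $b$ be a measurable function with $|b|\le\rho$ which vanishes outside a set $\{|w|\le n\}$. Then $G(z)=bf^{-1}e^{(\theta-z)w}$ is an entire function with values in $X_0^*\cap X_1^*$. It is bounded on the strip, and
$$|G(j+i\tau)|\le\rho/x_j=x_j^*.$$
Hence $\varphi(z)=\int F(z)G(z)$ is bounded and continuous on the strip and analytic inside, with $|\varphi|\le K$ on the boundary. The maximum principle and Cauchy's estimate give
$$\Big|\int b\,(h-w)\Big|=|\varphi'(\theta)|\le K',\qquad K'=\frac K{\min(\theta,1-\theta)}.$$
Taking the supremum over $b$ and $n$, we obtain $\int|h-w|\,\rho\le K'$. Since $\rho$ is bounded below, this also shows that $h\in H_1$. Thus $[w]_\rho\le K'$ for every $\rho$. ∎

The converse uses the function from Theorem 5.7 of [8], whose extension to couples is known (see [9], [20]).

**Proposition 4.2.** *If $X_0,X_1\in\mathcal X$ are order continuous and $(X_0,X_1)$ is BMO-regular, then $H$ is interpolation stable at every $0<\theta<1$.*

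*Proof.* By (B), the left side of (1.1) embeds continuously in the right side. Let $f\in H$ with $\|f\|_{X_\theta}<1$. By regularity there are $g_0,g_1$, and $h\in H_1$, with
$$|f|\le g_0^{1-\theta}g_1^\theta,\qquad\|g_j\|_{X_j}\le M,\qquad\|h-\log(g_1/g_0)\|_\infty\le C+1.$$
Put $F(z)=e^{(z-\theta)^2+(z-\theta)h}f$. Then $F(\theta)=f$, and $F(z)\in H$ by (4.1). For $0\le\sigma\le1$,
$$|F(\sigma+i\tau)|\le e^{1-\tau^2+(C+1)(1+|\tau|)}\,g_0^{1-\sigma}g_1^\sigma .$$
By order continuity, $\tau\mapsto F(j+i\tau)$ is continuous into $H_{X_j}$. It vanishes at infinity, and its norm is bounded in terms of $C$ and $M$. Likewise $F$ is bounded and continuous into $X_0+X_1$, and analytic inside the strip.

In particular $F$ is the Poisson integral of its boundary values. These are bounded and continuous in $\Sigma$, and hence so is $F$. Its integrals around triangles vanish in $X_0+X_1$, hence in $\Sigma$, so it is analytic into $\Sigma$ by Morera's theorem. Thus $F\in\mathcal F$, with norm bounded independently of $f$. ∎

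Combining the two propositions with Theorem 3.1 gives the following.

**Theorem 4.3.** *Let $H$ be of Dirichlet type, let $X_0,X_1\in\mathcal X$ be order continuous, and let $0<\theta<1$. Then $H$ is interpolation stable at $\theta$ for $(X_0,X_1)$ if and only if $d(X_0,X_1)<\infty$.*

*Remark.* In Section 3 of [8], stability is first defined by asking only that the two norms in (1.1) be equivalent on the smaller space. Proposition 4.1 holds under this hypothesis too. Put $m_n=\min(1,ne^{-|w|})$, and choose invertible $f_n\in H$ with $|f_n|=m_n|f|$. These lie in $H_{X_0}\cap H_{X_1}$. The same proof, with $|b|\le m_n\rho$, gives $h_n\in H$ with $\int|h_n-w|\,m_n\rho\le K'$. By Komlós's theorem [13], after replacing $h_n$ by a convex combination of $h_n,h_{n+1},\dots$, we may assume that $h_n\to h$ a.e. The functions $\log(1+|h_n|)\le\log(1+m_1|h_n|)+|w|$ are uniformly integrable, so $h\in H$. Fatou's lemma now gives $\int|h-w|\,\rho\le K'$.

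## 5. The Riesz projection and BMO-directions

Let $\mathcal R$ be the orthogonal projection of $L_2$ onto $H_2$. It is *bounded on $X$* if $\|\mathcal Rf\|_X\le c\|f\|_X$ for all $f\in X\cap L_2$. We recall three definitions from [8].

- The Dirichlet-type algebra $H$ is of *Hardy type* if $\mathcal R$ is bounded on $L_p$ for $1<p<\infty$.
- A space $X$ is an *$\mathcal R$-direction* if $\mathcal R$ is bounded on $L_2^{1-t}X^t$ for some $0<t<1$.
- $X_0\to X_1$ is a *BMO-direction* if $Z=(X_0^*)^{1/2}X_1^{1/2}$ is an $\mathcal R$-direction. (In [8] this same space is specified by its indicator, $\Phi_Z=\frac12(\Lambda+\Phi_{X_1}-\Phi_{X_0})$.)

We first need the easy half of the Helson–Szegő theorem [5] in the abstract setting. The proof conjugates $\mathcal R$ by $e^{zw}$, a device from [2].

**Lemma 5.1.** *If $\|w\|_{BMO}<\frac15$, then $\|e^{-w}\mathcal Rf\|_2\le3\|e^{-w}f\|_2$ for all $f\in L_2$.*

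*Proof.* Choose $h\in H_1$ such that $b=h-w$ satisfies $\|b\|_\infty<\frac15$. Identifying functions with multiplication operators on $L_2$, put
$$T_z=e^{zb}\mathcal R+e^{z\bar b}(I-\mathcal R).$$
For $|z|\le1$ we have $\|T_z-I\|\le2(e^{1/5}-1)<\frac12$. So $T_z$ is invertible and $\|T_z\mathcal RT_z^{-1}\|\le3$.

Let $z\in[-i,i]$. Since $\operatorname{Im}h$ is bounded, $e^{\pm zh}\in H_\infty$ by (4.1). Hence $e^{zh}$ preserves $H_2$, and $e^{z\bar h}=\overline{e^{-zh}}$ preserves $H_2^\perp$. Therefore $e^{zw}T_z=e^{zh}\mathcal R+e^{z\bar h}(I-\mathcal R)$ commutes with $\mathcal R$. If $\chi_n$ is the characteristic function of $\{|w|\le n\}$, it follows that
$$(\chi_ne^{-zw})\,\mathcal R\,(\chi_ne^{zw})=\chi_nT_z\mathcal RT_z^{-1}\chi_n .$$
Both sides are analytic near the closed unit disk, so the identity persists at $z=1$. Thus $\|\chi_ne^{-w}\mathcal R(\chi_nf)\|_2\le3\|e^{-w}f\|_2$. Since $\mathcal R(\chi_nf)\to\mathcal Rf$ in $L_2$, Fatou's lemma completes the proof. ∎

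**Proposition 5.2.** *A space $X\in\mathcal X$ is an $\mathcal R$-direction if and only if $d(L_2,X)<\infty$.*

*Proof.* Write $Y=L_2^{1-t}X^t$, so that $Y^*=L_2^{1-t}(X^*)^t$. Both spaces are order continuous.

Suppose $\mathcal R$ is bounded on $Y$. Being self-adjoint, it is also bounded on $Y^*$. By density it extends to maps $Y\to H_Y$ and $Y^*\to H_{Y^*}$, which agree on $Y\cap Y^*\subset L_2$. By interpolation, $\mathcal R$ maps $L_2=[Y^*,Y]_{1/2}$ boundedly into $[H_{Y^*},H_Y]_{1/2}$. Since $\mathcal R$ fixes $H_2$, the algebra $H$ is interpolation stable at $\frac12$ for $(Y^*,Y)$. Now (2.1) and Proposition 4.1 give
$$2t\,d(L_2,X)=d(Y^*,Y)<\infty .$$

Conversely, suppose $d(L_2,X)<\infty$. By Theorem 3.1 the couple $(L_2,X)$ is BMO-regular, with constants $C,M$. Fix $0<t<\frac12$ with $tC<\frac15$. We pass from weighted $L_2$-estimates to $Y$ in the manner of Rubio de Francia [17]. Let $f\in L_2$ with $\|f\|_Y<1$, and let $\|g\|_{Y^*}<1$. Then
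$$|f|\le a^{1-t}x^t,\qquad|g|\le b^{1-t}y^t$$
for some nonnegative $a,b\in B_{L_2}$, $x\in B_X$ and $y\in B_{X^*}$. Apply regularity to $\frac12(a+b)$ and $x$, and double the first majorant. This gives $u\ge a+b$ and $v\ge x$ with
$$\|u\|_2\le2M,\qquad\|v\|_X\le M,\qquad\|\log(v/u)\|_{BMO}\le C.$$
For $w=t\log(v/u)$ we have $e^{-w}|f|\le u$ and $e^w|g|\le u^{1-2t}(vy)^t$. Since $\int vy\le M$, Hölder's inequality gives $\|e^wg\|_2\le2M$. By Lemma 5.1,
$$\int|g\,\mathcal Rf|\le3\,\|e^{-w}f\|_2\,\|e^wg\|_2\le12M^2.$$
As $Y=Y^{**}$, it follows that $\mathcal R$ is bounded on $Y$. ∎

We can now prove Kalton's theorem.

**Theorem 5.3.** *Let $H$ be a Hardy-type algebra, and let $X_0,X_1\in\mathcal X$ be super-reflexive, or merely order continuous. For each $0<\theta<1$ the following are equivalent:*

1. *$H$ is interpolation stable at $\theta$ for $(X_0,X_1)$.*
2. *$X_0\to X_1$ is a BMO-direction.*
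3. *$Z=(X_0^*)^{1/2}X_1^{1/2}$ is BMO-regular.*
4. *The couple $(X_0,X_1)$ is BMO-regular.*

*If $X_0$ is BMO-regular, these conditions hold if and only if $X_1$ is BMO-regular.*

*Proof.* By Theorems 4.3 and 3.1, each of (1) and (4) says that $d(X_0,X_1)<\infty$. By (2.1) we have $\ell_Z-\ell_{L_2}=\frac12(\ell_{X_1}-\ell_{X_0})$, so
$$d(X_0,X_1)=2\,d(L_2,Z).$$
Hence (2) says the same thing, by Proposition 5.2.

Since $\mathcal R$ is bounded on $L_4=L_2^{1/2}L_\infty^{1/2}$, Proposition 5.2 also gives $d(L_2,L_\infty)<\infty$. Thus $d(L_2,Z)$ is finite exactly when $d(L_\infty,Z)$ is. By Corollary 3.2 this is (3).

Finally, if $X_0$ is BMO-regular then $d(L_\infty,X_0)<\infty$. So $d(X_0,X_1)$ is finite exactly when $d(L_\infty,X_1)$ is, that is, when $X_1$ is BMO-regular. ∎

*Remarks.* The equivalence of (1), (2) and (4) used only that $H$ is of Dirichlet type.

For arbitrary $X,Y,W\in\mathcal X$, the identities (2.1) give
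$$d(X^*,Y^*)=d(X,Y),\qquad d(X^{1-t}W^t,\,Y^{1-t}W^t)=(1-t)\,d(X,Y).$$
So Theorem 3.1 also recovers, for spaces in $\mathcal X$, the self-duality and divisibility of BMO-regularity for couples [18], without a fixed point theorem.

## References

1. A.P. Calderón, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964) 113–190.
2. R.R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976) 611–635.
3. M. Cwikel, J.E. McCarthy and T.H. Wolff, Interpolation between weighted Hardy spaces, Proc. Amer. Math. Soc. 116 (1992) 381–388.
4. T.A. Gillespie, Factorization in Banach function spaces, Indag. Math. 43 (1981) 287–300.
5. H. Helson and G. Szegő, A problem in prediction theory, Ann. Mat. Pura Appl. 51 (1960) 107–138.
6. P.W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, Acta Math. 150 (1983) 137–152.
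7. N.J. Kalton, Differentials of complex interpolation processes for Köthe function spaces, Trans. Amer. Math. Soc. 333 (1992) 479–529.
8. N.J. Kalton, Complex interpolation of Hardy-type subspaces, Math. Nachr. 171 (1995) 227–258; arXiv:math/9402206.
9. S.V. Kislyakov, Interpolation of $H^p$-spaces: some recent developments, Israel Math. Conf. Proc. 13 (1999) 102–140.
10. S.V. Kislyakov, On BMO-regular lattices of measurable functions, St. Petersburg Math. J. 14 (2003) 273–286.
11. S.V. Kislyakov, On BMO-regular couples of lattices of measurable functions, Studia Math. 159 (2003) 277–290.
12. S.V. Kislyakov and Q. Xu, Interpolation of weighted and vector-valued Hardy spaces, Trans. Amer. Math. Soc. 343 (1994) 1–34.
13. J. Komlós, A generalization of a problem of Steinhaus, Acta Math. Acad. Sci. Hungar. 18 (1967) 217–229.
14. J. Lindenstrauss and L. Tzafriri, *Classical Banach spaces II: Function spaces*, Springer, Berlin, 1979.
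15. G.Ya. Lozanovskii, On some Banach lattices, Siberian Math. J. 10 (1969) 419–430.
16. R. Rochberg and G. Weiss, Derivatives of analytic families of Banach spaces, Ann. of Math. 118 (1983) 315–347.
17. J.L. Rubio de Francia, Operators in Banach lattices and $L^2$-inequalities, Math. Nachr. 133 (1987) 197–209.
18. D.V. Rutsky, Remarks on BMO-regularity and AK-stability, Zap. Nauchn. Sem. POMI 376 (2010) 116–166.
19. D.V. Rutsky, BMO-regularity for lattices of measurable functions on spaces of homogeneous type, St. Petersburg Math. J. 23 (2012) 381–412.
20. D.V. Rutsky, On K-closedness, BMO-regularity and real interpolation of Hardy-type spaces, arXiv:1409.3871.
21. D.V. Rutsky, Real interpolation of Hardy-type spaces and BMO-regularity, arXiv:1811.10128.
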